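\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ze}{\mathbb{Z}^2_e}
\newcommand{\Zo}{\mathbb{Z}^2_o}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title{Growth of lattice crystals for arbitrary absolute norms,\\ and without the monotonicity constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the scheme of Braides, Scilla and Tribuzio in which a lattice set grows from a point by maximizing its perimeter against a dissipation defined by a norm. For every absolute norm in the plane and every non-singular ratio of the scales, the monotone scheme has a unique solution, given by iterated Minkowski sums of a nucleus. No further assumption on the norm or on the nucleus is needed. For symmetric absolute norms we prove their conjecture on the scheme without monotonicity constraint, and show that the parity of the checkerboard changes at most once. In dimension three or higher the limit motion need not exist.
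\end{abstract}

\section{Introduction}

In this paper we determine the solutions of the variational model for nucleation introduced by Braides, Scilla and Tribuzio \cite{BST}. The model is a lattice version of the Almgren--Taylor--Wang scheme \cite{ATW} in which the sign of the perimeter is reversed. After rescaling, one starts from $A^0=\{0\}\subset\Z^2$ and chooses $A^{k+1}$ as a minimizer of
\begin{equation}\label{energy}
\F(A,A^k)=-P(A)+\alpha\sum_{x\in A\triangle A^k}d^\varphi(x,\partial A^k).
\end{equation}
Here $P(A)$ is the perimeter of the union of the unit squares centred in $A$, $\varphi$ is a norm, and $\alpha=\e/\tau$ is the ratio between the lattice spacing and the time step. In the \emph{monotone} scheme the competitors must contain $A^k$. In the \emph{unconstrained} scheme they are arbitrary.

The evolution is described by the \emph{nucleus}
$$
\mN=\{x\in\Z^2: x_1+x_2\text{ even},\ \varphi(x)<4/\alpha\}.
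$$
Suppose that $\varphi$ is \emph{absolute}, that is, it depends only on $|x_1|$ and $|x_2|$, and that $\alpha$ lies outside a countable singular set. The main result of \cite{BST} states that the monotone scheme is solved uniquely by the $k$-fold Minkowski sums $A^k=\mN+\dots+\mN$, so that the limit motion is $E(t)=\alpha t\conv(\mN)$. It is proved under four further assumptions:

$\bullet$ $\varphi$ is symmetric, $\varphi(x_1,x_2)=\varphi(x_2,x_1)$;

$\bullet$ $\varphi(1,0)=\varphi(0,1)=1$;

$\bullet$ $\varphi(n,n+1)-\varphi(n,n)\ge\frac12$ for all $n\in\mathbb N$;

$\bullet$ the discrete edges of $\mN$ satisfy a convexity condition. This depends on $\alpha$, and fails for instance for the $\ell^3$-norm and $\alpha=0.71$.

\noindent
In \cite[Section 6.2]{BST} it is conjectured that, for suitable $\varphi$ and $\alpha$, the solutions of the unconstrained scheme are also checkerboards, that their parity changes only finitely many times, and that the limit motion is the same. This was known for the $\ell^\infty$-norm \cite{BS} and the $\ell^1$-norm \cite[Section 6.1]{BST}. We are not aware of later progress on either question. For the related flows driven by the positive perimeter we refer to \cite{BGN,BSo}.

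We obtain the following results.

$\bullet$ All four assumptions can be removed (Theorems \ref{thm:monotone} and \ref{thm:limit}). The initial set may also be any checkerboard that is admissible in the sense of Definition \ref{def:adm}, convex or not. Absoluteness cannot be dropped, by the example in \cite[Section 5.3]{BST}.

$\bullet$ The conjecture holds for every symmetric absolute norm and every $\alpha$ outside an explicit countable set (Theorems \ref{thm:free} and \ref{thm:limit}). The parity can change only at the step in which the set leaves $\{0\}$.

$\bullet$ The restriction to the plane is essential. In every dimension $d\ge3$, for the $\ell^1$-norm and an interval of values of $\alpha$, the monotone scheme is the Ulam--Warburton automaton and its rescaled orbits do not converge (Proposition \ref{prop:dim}).

\noindent
We do not settle the unconstrained scheme for non-symmetric norms.

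The proof in \cite{BST} covers the plane by disjoint tiles, in each of which the checkerboard is optimal. We keep from that paper the use of $2\times2$ squares and of the submodularity of the norm, but we argue by duality. As usual for Ising energies on bipartite graphs, the problem is a minimum cut problem \cite{PR}, so optimality can be certified by a flow. We superpose all the $2\times2$ squares with a given orientation, each with weight $\frac12$. Submodularity fails only in squares where the nearest point of $A^k$ changes, and each of these has a small deficit. We carry the deficits back to $A^k$ along paths that first move parallel to an axis and then diagonally. The main point is that the squares whose paths meet at a given site are totally ordered, so that their deficits telescope. This ordering comes from the monotonicity of the nearest-point map, a standard consequence of the Monge property \cite{BKR}.

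{\bf Outline of the paper.} Section \ref{sec:notation} fixes the notation and introduces admissible sets. Section \ref{sec:setting} describes the schemes and the duality argument. Section \ref{sec:monotone} treats the monotone scheme and Section \ref{sec:free} the unconstrained one. Section \ref{sec:limit} contains the limit motion and the example in higher dimension.

\section{Notation and preliminaries}\label{sec:notation}

We write $\Ze$ and $\Zo$ for the points of $\Z^2$ with even and odd coordinate sum, $e_1,e_2$ for the standard basis, and $\one=(1,1)$. Inequalities between points are componentwise, and $Q=\{x\in\Z^2:x\ge0\}$. The \emph{level} of $x$ is $\|x\|_1$, and $s(x)=x_1-x_2$. The \emph{inner neighbours} of $x\in Q$ are those among $x-e_1$, $x-e_2$ that lie in $Q$. A point is \emph{off-axis} if both its coordinates are non-zero. We set $\partial_i G(x)=G(x+e_i)-G(x)$ and $t^+=\max\{t,0\}$. The $k$-fold Minkowski sum of $A$ is $A[k]$, with $A[0]=\{0\}$.

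\subsection{Absolute norms}

In the plane $\varphi$ always denotes an absolute norm. We put
$$
\psi=\alpha\varphi,\qquad a=\psi(1,0),\qquad c=\psi(0,1),\qquad p=\psi(1,1).
$$
Exchanging the coordinates if necessary, we assume $a\le c$. Then $c\le p\le a+c$. On $Q$ the norm is non-decreasing and submodular (see \cite[Section 2.4]{BST}):
\begin{equation}\label{submod}
\psi(x)+\psi(x+\one)\le\psi(x+e_1)+\psi(x+e_2).
\end{equation}
We define the even and odd nuclei and two singular sets by
\begin{gather*}
\mN=\{x\in\Ze:\psi(x)<4\},\qquad \mN_o=\{x\in\Zo:\psi(x)<4\},\\
\Lambda=\{4/\varphi(x):x\in\Ze\setminus\{0\}\},\qquad \widetilde\Lambda=\{4/\varphi(x):x\in\Z^2\setminus\{0\}\}.
\end{gather*}
We always assume $\alpha\notin\Lambda$. In particular $p\ne4$, and neither $4/a$ nor $4/c$ is an even integer.

\subsection{Admissible sets}

\begin{definition}\label{def:adm}
A finite non-empty subset $B$ of $\Ze$ or of $\Zo$ is \emph{admissible} if it is symmetric with respect to both axes and, for every $b\in B$,
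$$
b_i\ge1\ \Rightarrow\ b-2e_i\in B\quad(i=1,2),\qquad\qquad b\ge(0,1)\ \Rightarrow\ b-\one\in B .
$$
\end{definition}

\begin{lemma}\label{lem:adm}
The set $\mN$ is admissible, and so is $\mN_o$ if it is not empty. A Minkowski sum of admissible sets is admissible.
\end{lemma}
\begin{proof}
The first claim follows from the monotonicity of $\psi$ and from $\psi(1,n-1)\le a+c(n-1)\le\psi(0,n)$. Let now $x=b+b'$, with $b$ and $b'$ in two admissible sets. If $x_i\ge1$, we subtract $2e_i$ from a summand whose $i$-th coordinate is positive. If $x\ge(0,1)$, we may suppose $b_2\ge1$. When $b_1\ge0$ we subtract $\one$ from $b$. Otherwise $b'_1\ge1$, and $x-\one=(b+(1,-1))+(b'-2e_1)$.
\end{proof}

\section{Setting of the problem}\label{sec:setting}

\subsection{The minimization schemes}

All lattice sets are finite. In \eqref{energy}, $d^\varphi(x,\partial B)$ is the $\varphi$-distance of $x$ from $B$ if $x\notin B$, and from $\Z^2\setminus B$ if $x\in B$. A solution $\{A^k\}$ of either scheme defines, at the critical regime $\e=\alpha\tau$, the discrete orbit
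$$
E_{\e,\tau}(t)=\e\bigl(A^{\lfloor t/\tau\rfloor}+[-\tfrac12,\tfrac12]^2\bigr),\qquad t\ge0.
$$
These are the orbits of \cite[Sections 3 and 5]{BST}. Their limits in the Hausdorff distance, pointwise in $t$, are the \emph{minimizing movements}. The other regimes are treated for all norms in \cite[Section 4]{BST}.

\subsection{Calibrations}

Fix an admissible set $B$. We call \emph{black} the points with the parity of $B$, and \emph{white} the others. Let
$$
f(x)=\min_{b\in B}\psi(x-b),\qquad w(x)=\begin{cases}4-f(x)&\text{if }x\notin B,\\ 4+a&\text{if }x\in B.\end{cases}
$$
If $e(A)$ is the number of nearest-neighbour edges contained in $A$, then $P(A)=4\#A-2e(A)$. Hence, up to an additive constant,
$$
\F(A,B)=2e(A)-\sum_{x\in A}w(x).
$$
Since $\alpha\notin\Lambda$, $w$ vanishes at no black point. Our candidate minimizer is
$$
A^*=\{v\text{ black}:w(v)>0\}=B+\mN .
$$

A \emph{calibration} is a finitely supported function $g$ on the edges of $\Z^2$, with values in $[0,2]$, such that
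$$
g(o)\ge w^+(o)\quad\text{for $o$ white},\qquad g(v)\le w^+(v)\quad\text{for $v\notin B$ black}.
$$
Here $g(x)$ is the sum of $g$ over the edges at $x$. The calibration is \emph{complete} if also $g\le w$ on $B$. We think of the value on an edge as an amount that the black endpoint gives to the white one. A black point $v$ is \emph{saturated} if $g(v)=w(v)$.

\begin{lemma}\label{lem:calib}
If there is a calibration, then $A^*$ minimizes $\F(\cdot,B)$ among the sets containing $B$. If it is complete, then $A^*$ minimizes among all sets. In either case every minimizer $A$ of the same problem has the following properties:

{\rm(C1)} its black points lie in $A^*$, and $w\ge0$ at its white points;

{\rm(C2)} $g=2$ on every edge contained in $A$;

{\rm(C3)} every $v\in A^*\setminus A$ is saturated and gives only to points of $A$.

\noindent In particular, $A=A^*$ if $A$ has no white points.
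\end{lemma}
\begin{proof}
We write $\sum_{o\in A}g(o)$ and $\sum_{v\in A^*\setminus A}g(v)$ as sums over edges, where $o$ ranges over white points and $v$ over black ones. This gives
\begin{multline*}
\F(A,B)-\F(A^*,B)=\sum_{\text{edges in }A}(2-g)+\sum_{\text{edges disjoint from }A}g\\
+\sum_{o\in A}(g(o)-w(o))+\sum_{v\in A^*\setminus A}(w(v)-g(v))+\sum_{v\in A\setminus A^*}|w(v)|.
\end{multline*}
Every term is non-negative, so for a minimizer every term vanishes.
\end{proof}

On half-lines we shall use alternating sums.

\begin{lemma}\label{lem:line}
Let $\lambda\in\{a,c\}$. Let $\gamma(n)$, $n\ge1$, be finitely supported and satisfy
$$
0\le\gamma(n)-\gamma(n+1)\le(4-\lambda n)^+-(4-\lambda(n+1))^+ .
$$
Then $I(n)=\gamma(n)-\gamma(n+1)+\gamma(n+2)-\cdots$ satisfies
$$
I(n)+I(n+1)=\gamma(n),\qquad 0\le I(n)\le\gamma(n),\qquad I(n)<2 .
$$
\end{lemma}
\begin{proof}
Only the last inequality needs a proof. The sum $I(n)$ is at most the measure of the part of $[0,4]$ covered by the intervals $[\lambda(n+2j),\lambda(n+2j+1)]$, $j\ge0$. Each of them is preceded by a gap of the same length. So this measure is at most $2$, with equality only if $4/\lambda$ is an even integer.
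\end{proof}

\section{The monotone scheme: a microscopic checkerboard structure}\label{sec:monotone}

The main result of this section is the following.

\begin{proposition}\label{prop:main}
Let $\varphi$ be an absolute norm, let $\alpha\notin\Lambda$, and let $B$ be admissible. Then $B+\mN$ is the unique minimizer of $\F(\cdot,B)$ among the sets containing $B$.
\end{proposition}

We construct the calibration in $Q$ and extend it by reflection. Let
$$
Y=\{x\in Q:x\le b\text{ for some }b\in B\},\qquad Y^+=\{x\in Q:x\le b+\one\text{ for some }b\in B\}.
$$
By admissibility, the black points of $Y$ belong to $B$. Every white point of $Y$ has at least two neighbours in $B$, and one of them is horizontal.

We call \emph{sources} the maximal points $b^0,\dots,b^M$ of $B\cap Q$, numbered so that $b^j_1$ increases and $b^j_2$ decreases with $j$. We put $s_j=s(b^j)$, $W_1=b_1^M$ and $W_2=b_2^0$. Note that $s_{j+1}\ge s_j+2$.

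\subsection{The monotone part of the weight}

The function $f$ need not be monotone in $Q$, because it has grooves along the half-lines issuing from $B$. We first fill them. With $\bar t=\max\{t,1\}$, define on $\Z^2$
$$
\kappa(y)=\begin{cases}\psi(\bar y_1,y_2)&\text{if }y_2\ge1,\\ \min\{\psi(\bar y_1,1),\,a(\bar y_1+1)\}&\text{if }y_2\le0.\end{cases}
$$
Between the rows $y_2=0$ and $y_2=1$ the increment of $\kappa$ is $(\psi(\bar y_1,1)-a(\bar y_1+1))^+$. From this, the convexity of $\psi$ and \eqref{submod} we obtain:

(K1) $0\le\partial_1\kappa\le a$, \ $0\le\partial_2\kappa\le c$, \ and $\kappa(y)\ge\max\{a\bar y_1,cy_2\}$;

(K2) $\partial_1\partial_2\kappa\le0$;

(K3) $\partial_2\kappa$ is non-decreasing in $y_2$, and for $y_2\ge1$, $\partial_1\kappa$ is non-decreasing in $y_1$.

\noindent For $x\in Q$ set
$$
k_j(x)=\kappa(x-b^j),\qquad F(x)=\min_jk_j(x)=\min_{b\in B\cap Q}\kappa(x-b),\qquad u=(4-F)^+ .
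$$
Let $\pi(x)$ be the largest $j$ with $k_j(x)=F(x)$. The function $u$ is non-increasing. It drops by at most $a$ along a horizontal edge and by at most $c$ along a vertical one.

\begin{lemma}\label{lem:monge}
The label $\pi(x)$ is non-decreasing in $x_1$ and non-increasing in $x_2$.
\end{lemma}
\begin{proof}
Let $i<j$ and $k_j(x)\le k_i(x)$. We show that the same inequality holds at $x-e_2$ and at $x+e_1$. By (K2) and (K3), $\partial_2k_j\ge\partial_2k_i$ everywhere, which settles the first point. If $x_2>b^j_2$, the same properties give $\partial_1k_j(x)\le\partial_1k_i(x)$. If $x_2\le b^j_2$, then $k_j\le k_i$ on the whole row of $x$, because $\kappa$ does not depend on $y_2$ for $y_2\le0$.
\end{proof}

On $Q\setminus Y$ we write $w^+=u+\beta$.

\begin{lemma}\label{lem:bump}
We have $0\le\beta\le a$. Let $o\notin Y$ be an off-axis white point with $\beta(o)>0$. Then there are $b\in B\cap Q$ and $n\ge1$ such that one of the following holds:

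{\rm(h)} $o=b+ne_1$ and $f(o)=an\ge a(o_1-b_1^{\pi(o)})$;

{\rm(v)} $o=b+ne_2$ and $f(o)=cn\ge c(o_2-b_2^{\pi(o)})$.

\noindent Put $o^-=o-e_1$ if {\rm(h)} holds, and $o^-=o-e_2$ otherwise. If $o^-\notin B$, then $o^-$ is off-axis, $w(o^-)>w(o)$ and $\beta(o^-)\ge\beta(o)$. No point outside $B$ is equal to $o^-$ for two different points $o$.
\end{lemma}
\begin{proof}
Let $x\in Q\setminus Y$, let $b$ be a source, and put $y=x-b$. If $y\ge\one$, then $f(x)\le\psi(y)=\kappa(y)$. If $y_1\le0<y_2$, then $B$ contains $(x_1,b_2)$ or $(x_1+1,b_2)$. If $y_2\le0<y_1$, then $B$ contains $(b_1,x_2)$ or $(b_1,x_2+1)$, and it contains $(b_1,x_2)$ or a horizontal neighbour of this point. In all cases $f(x)\le\kappa(y)$, so $f\le F$ and $\beta\ge0$.

Let now $b\in B\cap Q$ be nearest to $x$. If both coordinates of $x-b$ are non-zero, then $F(x)\le\kappa(x-b)\le f(x)$. So $f(x)<F(x)$ forces $x=b+ne_i$ with $n\ge1$, and then $F(x)\le\kappa(ne_i)\le f(x)+a$.

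In case (h), take a source $b^j\ge b$. As in the proof of Lemma \ref{lem:monge}, $\pi(o)\ge j$, so $b_1^{\pi(o)}\ge b_1$. In case (v), the inequality $b_2^{\pi(o)}<b_2$ would give $\psi(1,n+1)\le F(o)\le\psi(1,n)$. The convex function $\psi(1,\cdot)$ would then equal $a$ on $[0,n+1]$, whereas $\psi(1,2)\ge2c$.

In passing from $o$ to $o^-\notin B$, the weight $w$ increases by $a$ in case (h) and by $c$ in case (v), and $u$ increases by no more. Finally, suppose that $v\notin B$, that $v+e_1$ satisfies (h), and that $v+e_2=b'+(m+1)e_2$ satisfies (v). Then $f(v)=cm$, and $F(v+e_1)\le\psi(1,m)\le f(v)+a=f(v+e_1)$. This contradicts $\beta(v+e_1)>0$.
\end{proof}

\subsection{Deficient squares}

For a black point $z\ge\one$, the \emph{square} $z$ consists of the \emph{outer corner} $z$, the \emph{inner corner} $z-\one$, and the white points $z-e_1$ and $z-e_2$. It is \emph{free} if $z\ge(2,2)$ and $z-\one\notin B$. Its \emph{deficit} is
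$$
\delta(z)=\tfrac12\bigl(u(z-e_1)+u(z-e_2)-u(z)-u(z-\one)\bigr)^+ .
$$
A free square with $\delta(z)>0$ is \emph{deficient}, and its \emph{labels} are $l=\pi(z-e_1)$ and $r=\pi(z-e_2)$. Since $u$ is non-increasing,
\begin{equation}\label{drop}
2\delta(z)\le u(z-e_i)-u(z),\qquad i=1,2.
\end{equation}
Thus $u>0$ at both white points of a deficient square, and therefore
\begin{equation}\label{mixed}
0<2\delta(z)\le F(z)+F(z-\one)-F(z-e_1)-F(z-e_2).
\end{equation}
By \eqref{mixed} and (K2), no point of $B\cap Q$ realizes $F$ at both white points. With Lemma \ref{lem:monge} this gives $l<r$.

\begin{lemma}\label{lem:deficient}
{\rm(i)} A deficient square satisfies $z_1\ge b_1^l+2$ and $z_2\ge b_2^r+2$.

{\rm(ii)} Let $z^1,\dots,z^m$ be deficient squares with labels $l_i,r_i$. If they lie in one row and are listed from left to right, then
$$
\textstyle\sum_i2\delta(z^i)\le a\,(b_1^{r_m}-b_1^{l_1}).
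$$
If they lie in one column and are listed upwards, then $\sum_i2\delta(z^i)\le c\,(b_2^{l_m}-b_2^{r_1})$.
\end{lemma}
\begin{proof}
(i) If $z_1\le b_1^l+1$, then $F(z)\le k_l(z)=F(z-e_1)$, against \eqref{drop}. Suppose that $z_2\le b_2^r+1$, and put $y=z-e_2-b^r$. Then $y_2\le0$, and $y_1\ge2$ because $z-\one\notin Y$. If $\kappa(y)=\psi(y_1,1)$, then $F(z)\le F(z-e_2)$, against \eqref{drop}. If $\kappa(y)=a(y_1+1)$, then
$$
F(z-e_2)-F(z-\one)\ge a\ge F(z)-F(z-e_1),
$$
against \eqref{mixed}.

(ii) On the row put $\chi(x)=F(x)-F(x-e_2)\ge0$. By \eqref{mixed}, $2\delta(z^i)\le\chi(z^i)-\chi(z^i-e_1)$. Since $b_2^{l_i}>b_2^{r_i}$, property (K1) gives
\begin{equation}\label{chi}
\chi(z^i)\le k_{l_i}(z^i)-k_{r_i}(z^i-e_2)\le a\,(b_1^{r_i}-b_1^{l_i}).
\end{equation}
Suppose that $l_{i+1}<r_i$. Let $x$ lie between $z^i$ and $z^{i+1}-2e_1$, and put $j=\pi(x+e_1)$ and $j'=\pi(x-e_2)$. Then $j\le l_{i+1}<r_i\le j'$, and $x_2-1-b_2^{j'}\ge1$ by (i). So (K2) and (K3) give
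$$
\partial_1F(x)\ge\partial_1k_j(x)\ge\partial_1k_{j'}(x-e_2)\ge\partial_1F(x-e_2).
$$
Thus $\chi$ does not decrease from $z^i$ to $z^{i+1}-e_1$.

Cut the list after every index $i$ with $l_{i+1}\ge r_i$. In each group the sum of $2\delta$ is at most the value of $\chi$ at the last square, which is bounded by \eqref{chi}. The intervals $[l_i,r_i]$ of these last squares have disjoint interiors and lie in $[l_1,r_m]$. This proves the claim for rows.

For columns we argue in the same way with $\chi(x)=F(x)-F(x-e_1)$. Now $\chi(z^i)\le c\,(b_2^{l_i}-b_2^{r_i})$, we cut where $r_{i+1}\le l_i$, and we use the convexity of $\kappa$ in $y_2$, which holds everywhere.
\end{proof}

\subsection{Transport of the deficits}

We assign a \emph{target} $\sigma(z)$ to each deficient square by one of two rules:

\emph{Rule 1.} $\sigma(z)$ is the point of $[s_l+2,s_r]$ nearest to $s(z)$.

\emph{Rule 2.} $\sigma(z)$ is the point of $[s_l,s_r-2]$ nearest to $s(z)$.

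\noindent
The \emph{path} of $z$ starts at $z$. It makes horizontal steps $-2e_1$ as long as $s>\sigma(z)$, or vertical steps $-2e_2$ as long as $s<\sigma(z)$. It then makes diagonal steps $-\one$ until it enters $B$. It carries the mass $\delta(z)$.

Let $T(x)$ be the total mass entering the black point $x$, not counting the mass that starts there. Let $H(o)$ and $V(o)$ be the masses that jump over the white point $o$ by a horizontal and by a vertical step.

\begin{lemma}\label{lem:paths}
The following hold under either rule.

{\rm(i)} Every path reaches $B$, does so by a diagonal step, and before that visits only off-axis points of $Q$. If it jumps over $o$ horizontally, then $o\ge b^r+(1,2)$. If it does so vertically, then $o\ge b^l+(2,1)$. In both cases $o\ge(2,2)$ and $o\notin Y^+$.

{\rm(ii)} $2T(x)\le u(x)$, \ $2H(o)\le u(o)$ \ and \ $2V(o)\le u(o)$.

{\rm(iii)} If $H(o)>0$, then $a(o_1-b_1^{\pi(o)})\ge2H(o)+a$, and the inequality is strict under Rule~1. If $V(o)>0$, then $c(o_2-b_2^{\pi(o)})\ge2V(o)+c$, and the inequality is strict under Rule~2.
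\end{lemma}
\begin{proof}
(i) A horizontal step over $o$ requires $s(o)\ge s_r-1$, and $s(o)\ge s_r+1$ under Rule~1. By Lemma \ref{lem:deficient}(i), $o_2\ge b_2^r+2$. Hence $o_1\ge b_1^r+1$, and $o_1\ge b_1^r+3$ under Rule~1. Vertical steps are treated in the same way, with the two rules exchanged. As the sources are maximal, such steps land outside $Y$ and jump over points outside $Y^+$. Every black diagonal with $s_0\le s\le s_M$ meets the boundary of $Q$ in a point of $B$, so the diagonal steps reach $B$.

(ii) We claim that the starting points of the paths entering $x$ are totally ordered. Suppose that $z$ and $z'$ are two of them, with $z_1<z_1'$ and $z_2>z_2'$. Lemma \ref{lem:monge} gives $\pi(z-e_2)\le\pi(z'-e_1)$, that is,
\begin{equation}\label{order}
r(z)\le l(z').
\end{equation}
Under either rule this implies $\sigma(z)<\sigma(z')$. On the other hand $z_2>x_2$, so $x$ is not on a horizontal part of the path of $z$, and $\sigma(z)\ge s(x)$. Likewise $z_1'>x_1$ gives $\sigma(z')\le s(x)$. This contradiction proves the claim.

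Let $x=z^0\le z^1\le\dots\le z^m$ be this chain. Each square $z^i$, $i\ge1$, has a white point $\ge z^{i-1}$, so \eqref{drop} gives $2\delta(z^i)\le u(z^{i-1})-u(z^i)$. Summing, we get $2T(x)\le u(x)$. The paths that contribute to $H(o)$ start in the row of $o$, and those that contribute to $V(o)$ start in its column, so the same argument applies to them.

(iii) Apply Lemma \ref{lem:deficient}(ii) to the squares whose paths jump over $o$. In the horizontal case $l_1\ge\pi(o)$, and in the vertical case $r_1\le\pi(o)$. The lower bounds on $o_1-b_1^{r_m}$ and $o_2-b_2^{l_m}$ found in (i) conclude the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proof}

We construct a calibration with $g<2$ on every edge. By (C2), no white point of a minimizer is then adjacent to $B$.

{\bf Step 0: the case $p>4$.}
Here $c>2$. A white point with $w\ge0$ is vertically adjacent to $B$, or it lies in the same row as a nearest point of $B$.

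On each horizontal half-line $\{b\pm ne_1\}$ issuing from the end $b$ of a row of $B$, we put $I(n)$ on the $n$-th edge, with $\gamma(n)=(4-an)^+$ in Lemma \ref{lem:line}. A white point between two points of a row of $B$ takes $w^+/2$ from each. A white point vertically adjacent to $B$ takes through that edge what it still needs, which is less than $2$. This is a calibration with $g<2$.

Suppose that a minimizer contains a white point. Since it is not adjacent to $B$, this point is, up to reflection, $b+ne_1$ on one of the half-lines, with $n\ge3$ and $an\le4$. The black point $b+(n-1)e_1$ gives it at most $4-an$, and is saturated by (C2) and (C3). So it gives also to $b+(n-2)e_1$, which belongs to the minimizer by (C3). Iterating, we reach $b+e_1$, a contradiction.

\smallskip
From now on $p<4$. We fix $\theta\in(0,1)$, to be chosen in Step 3. We send a fraction $\theta$ of each deficit by Rule~1 and the rest by Rule~2, and we let $T,H,V$ denote the resulting total masses. A white point with at least two neighbours in $B$ takes $w/2<2$ from two of them. In Steps 1--4 we consider only the other white points, which lie outside $Y$.

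{\bf Step 1: the squares.}
An off-axis black point $v\notin B$ offers the \emph{outer share} $\frac12u(v)+T(v)$ to the square $v+\one$, and the \emph{inner share} $\frac12u(v)-T(v)$ to the square $v$. An off-axis white point $o$ asks for
$$
\tfrac12u(o)+H(o)-V(o)\ \text{ from the square }o+e_2,\qquad \tfrac12u(o)-H(o)+V(o)\ \text{ from the square }o+e_1 .
$$
All these amounts are non-negative by Lemma \ref{lem:paths}(ii).

Let $z$ be a free square, and let $T_d$ be the mass leaving $z$ by a diagonal step. Then $T(z-\one)=T_d+H(z-e_2)+V(z-e_1)$. So the total offer in this square exceeds the total request by
$$
\tfrac12\bigl(u(z)+u(z-\one)-u(z-e_1)-u(z-e_2)\bigr)+\bigl(T_d+H(z-e_1)+V(z-e_2)-T(z)\bigr).
$$
The second bracket is the mass leaving $z$ minus the mass entering it, namely $\delta(z)$. Hence the excess is non-negative. Both black points of the square are adjacent to both white points, so the requests can be met along its four edges.

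In a square that is not free, the off-axis white points take their requests from the inner corner. In all cases an edge carries at most the request of its white endpoint. By (K1) and Lemma \ref{lem:paths}(iii), we have $F>2\max\{H,V\}$, so every request is less than $2$.

{\bf Step 2: the remainder $\beta$.}
An off-axis white point $o$ with $\beta(o)>0$ takes $\beta(o)$ from $o^-$. By Lemma \ref{lem:bump}, every off-axis white point has now received $w^+$, and no off-axis black point outside $B$ has given more than $w^+$.

If $u(o)=0$, the edge from $o^-$ to $o$ carries at most $\min\{a,4-a\}<2$. Let $u(o)>0$, so that $F(o)=f(o)+\beta(o)$. In case (h) the edge carries at most
\begin{equation}\label{cap}
\tfrac12u(o)+H(o)+\beta(o)=2-\tfrac12\bigl(f(o)-2H(o)-\beta(o)\bigr).
\end{equation}
By Lemmas \ref{lem:bump} and \ref{lem:paths}(iii), $f(o)\ge2H(o)+a$ under either rule, and the inequality is strict under Rule~1 unless $o^-\in B$. Since $\beta\le a$, the quantity \eqref{cap} is at most $2$, and it is less than $2$ unless $o^-\in B$. In case (v) we argue in the same way with $V$, $c$ and Rule~2. There, equality requires $o^-\in B$ and $a=c$. We deal with these equality cases in Step 4.

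{\bf Step 3: the axes.}
Put $\gamma(n)=w^+(W_1+n,0)-u(W_1+n,1)$ for $n\ge1$. There are two cases.

If $(W_1,0)\notin B$, then $(W_1,1)$ and $(W_1-1,0)$ belong to $B$. Thus $f(W_1+n,0)=\kappa(n,0)=F(W_1+n,1)$, and $\gamma=0$.

If $(W_1,0)\in B$, then $f(W_1+n,0)=an\le F(W_1+n,1)$, and $\gamma$ satisfies the assumptions of Lemma \ref{lem:line} with $\lambda=a$. We put $I(n)$ on the edge between $(W_1+n-1,0)$ and $(W_1+n,0)$.

In both cases a black point $(i,0)$ with $i>W_1$ gives $\frac12u(i,1)$ to each of $(i,\pm1)$ by Step 1, so it gives $w^+$ in total. A white point $(i,0)$ with $i>W_1$ receives the inner shares of $(i,\pm1)$, and then lacks only $2T(i,1)$.

Horizontal steps occur only in rows $x_2\ge2$, and $s(i,1)\ge s_M$. So a path can enter $(i,1)$ only under Rule~1, and only if $i=W_1+1$ and $b^M=(W_1,0)$. In particular
\begin{equation}\label{rowone}
2T(i,1)\le\theta\,u(i,1)\qquad\text{for }i>W_1 .
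\end{equation}
The missing amount, if there is one, is taken from $(W_1,0)\in B$.

The vertical axis is treated in the same way, with $\lambda=c$, with sums $I'$, and with $1-\theta$ in place of $\theta$. In the case $(0,W_2)\notin B$ one uses $f(0,W_2+n)=\psi(1,n)=F(1,W_2+n)$. The two axes claim the same inner share only if $B=\{0\}$. In that case $\one$ gives the fraction $1-\theta$ of its inner share to $e_1$ and the rest to $e_2$, and the missing amounts are taken from $0$.

Put $z=(W_1+1,1)$ and $z'=(1,W_2+1)$, and note that $F(z),F(z')\le p$. The only edges on the axes that may carry $2$ or more are the first ones. They carry at most $I(1)+\theta u(z)$ and $I'(1)+(1-\theta)u(z')$. If $(W_1,0)\notin B$ we take $\theta$ close to $1$, and if $(0,W_2)\notin B$ we take $\theta$ close to $0$. Otherwise a suitable $\theta$ exists provided that
\begin{equation}\label{theta}
\frac{2-I(1)}{4-F(z)}+\frac{2-I'(1)}{4-F(z')}>1 .
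\end{equation}
Both terms are positive. Moreover $I(1)\le\gamma(1)=F(z)-a$ and $I'(1)\le F(z')-c$. If $c\ge2$, the second term is at least $1$. If $c<2$, the sum is at least
$$
\frac{2+a-p}{4-p}+\frac{2+c-p}{4-p}\ge1,
$$
and equality requires $p=a+c$ and $I(1)=\gamma(1)$.

We exclude this last case. If $p=a+c$, then $\psi(y)=a|y_1|+c|y_2|$, so $F(W_1+n,1)\ge a(n+1)$. Let $n\ge2$ be the largest even integer with $an<4$. Then $a(n+2)>4$, and
$$
\gamma(n)\ge\min\{a,4-an\}>(4-a(n+1))^+\ge\gamma(n+1).
$$
Hence $I(1)<\gamma(1)$, and \eqref{theta} holds.

{\bf Step 4: strict inequality next to $B$.}
Let $o=b+e_1$ be off-axis, with $b$ its only neighbour in $B$. Put $z=b+\one$, so that $u(z)\ge4-p>0$. We claim that the inner share of $z$ is positive.

Since $o-e_2\notin Y$, every source $b^j$ satisfies one of the following:
$$
b_2^j\ge b_2\ \text{ and }\ s_j\le s(z),\qquad\text{or}\qquad b_2^j\le b_2-2\ \text{ and }\ s_j>s(z)+2 .
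$$
Suppose that the Rule~2 path of a square $z'$, with labels $l,r$, enters $z$. If $z'$ were in the row of $z$, then $b^r$ would be of the second kind by Lemma \ref{lem:deficient}(i). Then $\sigma(z')=s_r-2>s(z)$, and the path would not reach $z$. So $z'_2>z_2$ and $s_r>\sigma(z')\ge s(z)$. Again $b^r$ is of the second kind, and $F(z'-e_2)\ge3c>F(z)$.

Starting the telescoping sum of Lemma \ref{lem:paths}(ii) with this bound, we find that the mass entering $z$ under Rule~2 is less than $\frac12u(z)$. This proves the claim. If $a=c$ and $o=b+e_2$, the same argument applies with the coordinates and the rules exchanged.

We may therefore let $o$ take a small positive amount from $z$ instead of $b$. If the share of $z$ was assigned to a point on an axis, that point makes up the difference from $b$, which is possible by the strict inequality of Step 3. We have now obtained a calibration with $g<2$ on every edge.

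{\bf Step 5: uniqueness.}
Suppose that the set $S$ of white points of a minimizer is not empty, and let $n$ be the lowest level in $S$. By reflection we may assume that $S\cap Q$ has a point of level $n$. Let $U$ be the set of the points of $A^*\cap Q$ of level $n-1$ that are adjacent to $S$. They lie outside $B$. By (C2) and (C3) they are saturated, and they give only to points of $S$ of level $n$.

Let $v\in U$ be off-axis. If $u(v)=0$, then $v$ gives only in Step 2, and it is not saturated by Lemma \ref{lem:bump}. So $u(v)>0$. The inner share of $v$ must vanish, so that $2T(v)=u(v)$, and $v$ gives all of $u(v)$ in the square $v+\one$.

Take a maximal path $v_0,o_1,v_1,\dots,o_m,v_m$ in $Q$ through $v$ that alternates between the levels $n-1$ and $n$, with $o_i\in S$ and $u(o_i)>0$. None of the $v_i$ lies on an axis. Indeed, if $v_i$ is on the horizontal axis and is the first such point starting from $v$, then $v_i\notin B$. The preceding black point is then $(j,1)\in U$ with $j>W_1$, and \eqref{rowone} contradicts $2T=u$ there. The vertical axis is excluded in the same way. So all the $v_i$ are off-axis points of $U$. By maximality they give only to the $o_i$ in the squares, whence
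$$
\sum_{i=0}^mu(v_i)\le\sum_{i=1}^mu(o_i).
$$
This is impossible, since $u(v_i)\ge u(o_i)$ and $u(v_0)>0$. Therefore $U$ is contained in the axes.

Let $o\in S\cap Q$ have level $n$, and let $b\in B\cap Q$ be nearest to it. By (C1), $f(o)\le4$. Whenever $o_i>b_i$ we have $f(o-e_i)\le f(o)$, so $o-e_i\in U$. Since $o\notin Y$, this happens for some $i$.

Suppose first that $o$ is off-axis, and say that $i=2$. Then $o-e_2$ is on the horizontal axis and outside $B$, so $o_1>W_1\ge b_1$. Hence $o-e_1$ is on an axis too, and $o=\one$. But then $o$ is adjacent to $e_1\in B$, a contradiction. The case $i=1$ is the same.

So all the points of $S\cap Q$ of level $n$ lie on the axes. Let $o=(n,0)$ be one of them, the other case being analogous. The point $v=o-e_1\in U$ can give only to $o$. Since it is saturated, $u(v+e_2)=0$ and $\gamma\ne0$, and $v$ gives at most $w(o)$. But $\gamma\ne0$ implies $(W_1,0)\in B$, so $w(v)=w(o)+a$. This contradiction shows that $S$ is empty, and Lemma \ref{lem:calib} concludes the proof.\qed

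\subsection{Nucleation and growth of a set}

Lemma \ref{lem:adm} allows us to iterate Proposition \ref{prop:main}.

\begin{theorem}\label{thm:monotone}
Let $\varphi$ be an absolute norm and let $\alpha\notin\Lambda$. Then the monotone scheme has the unique solution $A^k=\mN[k]$. More generally, for every admissible initial set $B$ its unique solution is $A^k=B+\mN[k]$.
\end{theorem}

\section{The scheme without monotonicity constraint}\label{sec:free}

In this section $\varphi$ is a symmetric absolute norm and $\alpha\notin\widetilde\Lambda$. Thus $a=c$ and $a\le p\le2a$.

\subsection{The first step}

The next statement is contained in \cite[Section 6.2]{BST}, where the tiling below is indicated. We include a proof.

\begin{lemma}\label{lem:first}
Every minimizer of $\F(\cdot,\{0\})$ is equal to $\mN$ or to $\mN_o$.
\end{lemma}
\begin{proof}
A minimizer that contains $0$ is equal to $\mN$, by Proposition \ref{prop:main}. Let $A$ be a minimizer with $0\notin A$. Adding $0$ does not lower the energy, so $A$ contains at least three neighbours of $0$. We delete $0$ from the lattice and call the odd points black. The proof of Lemma \ref{lem:calib} then applies with $w=4-\psi$ and $A^*=\mN_o$.

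The squares with inner corner $v=(2m-1,2n-2)$, $m,n\ge1$, and their rotations by right angles, tile $\Z^2\setminus\{0\}$. In each of them the outer corner $v'$ gives $\frac12w^+(v')$ to both white points, and these take the rest of $w^+$ from $v$. By \eqref{submod} and monotonicity, $v$ gives at most $w^+(v)$.

Since $\psi(v')\le\psi(o)+a\le2\psi(o)$ for a white point $o$ of the tile, every edge carries at most $2$. Up to rotation, equality can occur only for $o=(1,1)$, $v'=(2,1)$ and $w(v')>0$. It disappears if $v'$ gives slightly more to $o$ and slightly less to $(2,0)$. So we have a calibration with $g<2$.

Suppose that $A$ has white points, and let $o$ be one of lowest level. Up to rotation, it lies in one of the tiles above. Its inner neighbours are saturated and give only to points of $A$. Hence none of them is the outer corner of a tile. This leaves the possibilities $o=(2m,0)$ and $o=(1,2n-1)$.

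A saturated inner corner on an axis gives a positive amount to the off-axis white point of its tile, because its weight exceeds that of the other white point. So in the first case $(2m-1,1)\in A$, and we may assume that we are in the second. There the same remark, applied to $(0,2n-1)$, gives $(-1,2n-1)\in A$. This point is a rotation of $(2n-1,1)$ and has the lowest level, so $n=1$. Then $\one\in A$, and (C2) gives $e_1,e_2\notin A$, a contradiction. Hence $A=\mN_o$.
\end{proof}

\subsection{The subsequent steps}

\begin{proposition}\label{prop:free}
Let $B=\mN+\mN[k]$ or $B=\mN_o+\mN[k]$, with $k\ge0$, and suppose that $B\ne\emptyset$ and $B\ne\{0\}$. Then $B+\mN$ is the unique minimizer of $\F(\cdot,B)$ among all sets.
\end{proposition}
\begin{proof}
It suffices to show that every minimizer contains $B$, since Proposition \ref{prop:main} then applies. We do this by constructing a complete calibration.

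If $p>4$, then $a>2$ and $B=\{\pm e_1,\pm e_2\}$. Only the white points adjacent to $B$ have $w\ge0$. We let each of them take $4-a$ in equal parts from its neighbours in $B$. Every point of $B$ gives $\frac94(4-a)<4+a$, and (C3) concludes the proof in this case.

Assume now that $p<4$, and put $h=4-p$. We have $\kappa(y)=\psi(\bar y_1,\bar y_2)$, and $u=h$ on $Y^+$. The set $B$ is invariant under the exchange of coordinates, and
\begin{equation}\label{schur}
b\in B,\quad s(b)>0\quad\Longrightarrow\quad b+(-1,1)\in B .
\end{equation}
Indeed, a symmetric convex function does not increase under such a move. So \eqref{schur} holds for $\mN$ and $\mN_o$, and it is clearly preserved by Minkowski sums.

{\bf Step 1: the deficits are smaller.}
The function $\kappa$ is symmetric and convex as well. Hence, if $b\in B\cap Q$ realizes $F(x)$ and $s(b)\,s(x-b)<0$, then $b$ can be moved one step along its antidiagonal towards the line $s=0$, and it still realizes $F(x)$.

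Let $z$ be a deficient square with $s(z)\ge0$. By this remark, $F(z-e_2)$ is realized by a point $b$ such that $y=z-e_2-b$ satisfies $y_1>y_2$. Moreover $y_1\ge2$, since $z-\one\notin Y$. Put $n=\bar y_2\le y_1-1$. By convexity and symmetry,
$$
F(z-e_2)-F(z-\one)\ge\psi(y_1,n)-\psi(y_1-1,n)\ge\psi(n+1,n)-\psi(n,n)\ge p/2 .
$$
Together with \eqref{mixed}, this gives
\begin{equation}\label{half}
2\delta(z)\le a-p/2 .
\end{equation}
If $s(z)=0$, the same remark lets us take $s(b)=0$. Then $b$ realizes $F$ at both white points of the square, which is impossible. So $s(z)>0$. Applying the remark at $z-e_1$, and recalling that $\pi$ is the largest minimizing index, we also find $s_l\ge0$.

{\bf Step 2: the mass reaching $Y^+$.}
We send the deficits of the squares with $s(z)>0$ by Rule~1. Their paths stay in $\{s>0\}$. For the other deficient squares we use the mirror images of these paths. We stop each path at its first point $z^*$ in $Y^+$. By Lemma \ref{lem:paths}(i), $z^*=b+\one$, where $b$ is the outermost point of $B$ on the target diagonal.

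Fix $j\ge1$ with $s_{j-1}\ge0$, and consider the paths with target in $(s_{j-1},s_j]$. Write $b^j=(X,X')$. By \eqref{schur}, $b^{j-1}=(X-1,X'+t)$ with $t\ge1$ odd. The point $b$ is either $b^j$, or, if $t\ge3$, a point $(X-1,i)$ with $X'<i<X'+t$. Consequently:

$\bullet$ $\|b\|_1\ge\|b^j\|_1$ and $z^*-2e_1\in B$;

$\bullet$ the points $z^*$ lie in distinct rows with $X'<x_2\le X'+t$, so different $j$ use different rows;

$\bullet$ the row of $z^*$ contains at least $(X-1)/3$ points of $B$ with $x_1\ge1$.

\noindent For the last item, the row reaches $x_1=X-1$ if $b=b^j$. Otherwise it reaches $x_1=X-2$, and $X-1\ge t\ge3$.

Let $m$ be the largest integer with $\psi(m+1,m)<4$. The squares $z$ under consideration have $l<j\le r$. By \eqref{order}, there is at most one of them on each level. Since $z\ge z^*$ and $z\ne z^*$, their levels are $\|b^j\|_1+2n$ with $n\ge2$. By \eqref{schur}, $\|b^r\|_1\le\|b^j\|_1$, so the coordinates of $z-e_2-b^r$ add up to at least $2n-1$. Therefore
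$$
4>F(z-e_2)\ge\psi(n,n-1),
$$
and $n\le m+1$. There are thus at most $m$ such squares. We may assume $m\ge1$. By \eqref{half}, their total mass is at most
$$
D=\tfrac14(2a-p)\,m\le\tfrac14\bigl(a(m+1)-p\bigr)\le h/4 .
$$
The first inequality is equivalent to $(p-a)(m-1)\ge0$.

Finally, $B$ contains $(m,m)$ or $(m+1,m)$. As $b^{j-1}$ is maximal and $s_{j-1}\ge0$, it follows that $X-1\ge m$.

{\bf Step 3: the flow in $Y^+$.}
In every square with inner corner in $B$ we put $h/4$ on each edge. An edge on an axis receives this contribution from two quadrants. In the other squares, and on the axes beyond $Y$, we proceed as in Steps 1--3 of Section \ref{sec:proof}, without the correction $2T$ on the first edges. The edges outside the squares with inner corner in $B$ carry at most $2$, by the estimates given there. Three corrections remain.

(a) Each endpoint $z^*$ gives an excess $T(z^*)\le D$. If $s(z^*)>0$, we distribute this excess equally among the points of $B$ with $x_1\ge1$ in the row of $z^*$, by alternately decreasing and increasing $g$ along the row. All the edges involved belong to squares with inner corner in $B$, and their values stay in $[0,h/2]$. Each of these points gives an additional amount of at most $3D/m=\frac34(2a-p)$. If $s(z^*)<0$, we use columns in the same way.

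(b) The squares make every point of $B\setminus\{0\}$ give $h$, and every white point of $Y\setminus\{0\}$ receive $h$. A black origin gives $2h$, and a white origin receives nothing. So an amount $h$ has to be found at the origin. Let $(\ell,0)$ be the last point of $B$ on the horizontal axis. We distribute $h$ equally among the $\ell+1$ points of $B$ on this axis.

Between $0$ and $(\ell,0)$, the squares put $h/2$ on the edges whose inner endpoint is black, and $0$ on the others. The correction decreases the former and increases the latter by at most $h/2$. Since $(\ell+2,0)\notin B$, we have $a(\ell+2)>4$. Hence $h\le4-a<a(\ell+1)$, and each of these points gives an additional amount less than $a$.

(c) Every white point of $Y$, and every off-axis white point adjacent to $B$, still needs $p-a$. If both its horizontal neighbours are in $B$, it takes half of this from each. Otherwise it takes everything from its horizontal neighbour in $B$ or, if it has none, from its vertical one. For points outside $Y$ this is Step 2 of Section \ref{sec:proof}. A white point adjacent to $B$ on an axis beyond $Y$ takes $I(1)\le p-a$ from $B$.

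After these corrections, the edges of the squares with inner corner in $B$, and the edges of the axes in $Y$, carry at most $h/2+p-a\le2$.

{\bf Step 4: conclusion.}
We compute how much a point $b\in B\cap Q$ gives.

If $b$ is off-axis, then in (c) it gives at most $\frac12(p-a)$ to the left, nothing downwards, and at most $p-a$ in each of the other two directions. In total it gives at most
$$
h+\tfrac52(p-a)+\tfrac32(2a-p)=4+\tfrac a2<4+a .
$$

If $b$ is on the horizontal axis, its vertical neighbours have a horizontal neighbour in $B$. This follows from \eqref{schur} for $b\ne0$, and from $\one\in\mN$ for $b=0$. So $b$ gives less than $h+2(p-a)+a\le4+a$.

A point $b\ne0$ on the vertical axis gives at most $h+2(p-a)\le4$, unless $b=(0,W_2)$. That point gives at most $h+3(p-a)\le4+a$.

Thus the calibration is complete. By (C3), a minimizer $A$ contains all of $B$, except possibly $(0,\pm W_2)$. Suppose that $(0,W_2)\in B\setminus A$. This point gives a positive amount to $(1,W_2)$, because it is saturated, so $(1,W_2)\in A$. Also $(1,W_2-1)\in B$ belongs to $A$, and the edge between these two points carries at most $h/2<2$. This contradicts (C2). The same holds for $(0,-W_2)$, and so $A\supset B$.
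\end{proof}

\begin{theorem}\label{thm:free}
Let $\varphi$ be a symmetric absolute norm and let $\alpha\notin\widetilde\Lambda$. Every solution of the unconstrained scheme satisfies
$$
A^{k+1}\in\{\mN,\mN_o\}\quad\text{if }A^k=\{0\},\qquad\qquad A^{k+1}=A^k+\mN\quad\text{otherwise}.
$$
In particular, if $\mN\ne\{0\}$, then $A^k=A^1+\mN[k-1]$ for all $k\ge1$. The first step is $\mN$ or $\mN_o$ according to which of the numbers
$$
a+\sum_{x\in\mN}(4-\psi(x)),\qquad\qquad\sum_{x\in\mN_o}(4-\psi(x))
$$
is larger. The solution is unique if they differ.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:first}, and then Proposition \ref{prop:free} inductively. The two numbers are the values of $\sum_Aw$ for the two candidates when $B=\{0\}$.
\end{proof}

Both alternatives occur for the $\ell^1$-norm \cite[Section 6.1]{BST}, so one change of parity cannot be excluded.

\section{The limit motion}\label{sec:limit}

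\begin{theorem}\label{thm:limit}
Consider either the monotone scheme, with $\varphi$ an absolute norm and $\alpha\notin\Lambda$, or the unconstrained scheme, with $\varphi$ a symmetric absolute norm and $\alpha\notin\widetilde\Lambda$. At the regime $\e=\alpha\tau$ there is a unique minimizing movement, namely
$$
E(t)=\alpha t\conv(\mN),\qquad t\ge0 .
$$
Moreover, $\chi_{E_{\e,\tau}(t)}$ converges weakly$^*$ to $\frac12\chi_{E(t)}$ for every $t$. The motion is pinned if and only if
$$
\alpha>\frac{4}{\min\{\varphi(1,1),\,2\varphi(1,0),\,2\varphi(0,1)\}} .
$$
\end{theorem}
\begin{proof}
The last condition is equivalent to $\mN=\{0\}$. In that case the sets $A^k$ stay bounded and there is nothing more to prove.

Otherwise we use the following fact: if $K$ is a convex polygon with vertices in a planar lattice $L$, then $(K\cap L)[k]=kK\cap L$ (see \cite[Corollary 2.4]{LR} and \cite[Section 2.3]{BST}). This is obvious when $K$ is a segment. Hence $\mN[k]=k\conv(\mN)\cap\Ze$.

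By Theorems \ref{thm:monotone} and \ref{thm:free}, $A^k$ lies in one parity class and contains a translate of $\mN[k-1]$ by a fixed vector. It is also contained in a fixed neighbourhood of $k\conv(\mN)$. Since $\e\lfloor t/\tau\rfloor\to\alpha t$, both convergences follow.
\end{proof}

\subsection{An example in higher dimension}

In $\Z^d$ the energy \eqref{energy} is defined in the same way, with $P(A)=2d\,\#A-2e(A)$. The nucleus is the set of even points with $\varphi<2d/\alpha$. For the $\ell^\infty$-norm the planar description remains valid \cite{BS}. For other norms it can fail completely.

The Ulam--Warburton automaton \cite{U,APS} starts from $\{0\}$ and adds, at each step, all the sites with exactly one occupied neighbour. Its self-similarity is well known, and we verify the form of it that we need.

\begin{proposition}\label{prop:dim}
Let $d\ge3$, $\varphi=\|\cdot\|_1$ and $\max\{d,2d-4\}<\alpha<2d-2$. Then the nucleus is $\{0\}$, but the unique solution of the monotone scheme is the Ulam--Warburton automaton. For every $t>0$, the sets $E_{\e,\tau}(t)$ have at least two different cluster points as $\e=\alpha\tau\to0$, and neither is $\{0\}$.
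\end{proposition}
\begin{proof}
The nucleus is $\{0\}$ because $\alpha>d$. Let $\{A^k\}$ be the automaton. A site added at step $k+1$ has its occupied neighbour in $A^k\setminus A^{k-1}$, since otherwise it would have been added earlier. By induction, the sites added at step $k$ have the parity of $k$. In particular, no two of them are adjacent.

Consider the minimum problem with datum $A^k$. Adding a site at distance at least $2$ from $A^k$ raises the energy by at least $2\alpha-2d>0$. Adding a site with two or more neighbours in $A^k$ raises it by at least $\alpha+4-2d>0$. The remaining sites are those added by the automaton, and each of them changes the energy by $\alpha+2-2d<0$. So $A^{k+1}$ is the unique minimizer.

We claim that
\begin{equation}\label{doubling}
A^{2n+1}=2A^n+A^1,
\end{equation}
where $2A=\{2x:x\in A\}$. This is true for $n=0$. Assume it for $n$. An even site with two odd coordinates then has either no occupied neighbours or at least two, and an even site with more odd coordinates has none. A vacant site $2y$ has as many occupied neighbours as $y$ has in $A^n$. Hence step $2n+2$ adds exactly $2(A^{n+1}\setminus A^n)$. Every vacant neighbour of these sites has exactly one occupied neighbour, because no two points of $A^{n+1}\setminus A^n$ are adjacent. This proves \eqref{doubling} for $n+1$.

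Iterating \eqref{doubling}, we get
$$
A^{2^m-1}=\sum_{i=0}^{m-1}2^iA^1,\qquad\qquad A^{3\cdot2^m-1}=2^mA^2+A^{2^m-1}.
$$
Let $\Sigma=\sum_{i\ge1}2^{-i}A^1$. Along the sequences $k=2^m-1$ and $k=3\cdot2^m-1$, the sets $k^{-1}A^k$ converge to $\Sigma$ and to $\frac13(A^2+\Sigma)$, respectively. The first limit contains $\frac12(e_1+e_2)$. The second does not: since $A^2$ is contained in the coordinate axes, it lies within $\ell^1$-distance $\frac13$ of them.
\end{proof}

\subsection{An open question}

The symmetry of $\varphi$ enters Proposition \ref{prop:free} mainly through \eqref{half}. That estimate halves the deficits, so that the mass reaching each step of the boundary can be carried along a single row. We have not proved Theorem \ref{thm:free} for absolute norms that are not symmetric, and we know of no counterexample.

\begin{thebibliography}{99}

\bibitem{ATW} F. Almgren, J. E. Taylor and L. Wang, Curvature-driven flows: a variational approach, \emph{SIAM J. Control Optim.} 31 (1993), 387--438.

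\bibitem{APS} D. Applegate, O. E. Pol and N. J. A. Sloane, The toothpick sequence and other sequences from cellular automata, \emph{Congr. Numer.} 206 (2010), 157--191.

\bibitem{BGN} A. Braides, M. S. Gelli and M. Novaga, Motion and pinning of discrete interfaces, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 469--498.

\bibitem{BS} A. Braides and G. Scilla, Nucleation and backward motion of discrete interfaces, \emph{C. R. Math. Acad. Sci. Paris} 351 (2013), 803--806.

\bibitem{BST} A. Braides, G. Scilla and A. Tribuzio, Nucleation and growth of lattice crystals, \emph{J. Nonlinear Sci.} 31 (2021), article 97. Section numbers refer to arXiv:2012.13772.

\bibitem{BSo} A. Braides and M. Solci, \emph{Geometric Flows on Planar Lattices}, Birkh\"auser, 2021.

\bibitem{BKR} R. E. Burkard, B. Klinz and R. Rudolf, Perspectives of Monge properties in optimization, \emph{Discrete Appl. Math.} 70 (1996), 95--161.

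\bibitem{LR} M. Lindner and S. Roch, On the integer points in a lattice polytope: $n$-fold Minkowski sum and boundary, arXiv:1006.2053.

\bibitem{PR} J.-C. Picard and H. D. Ratliff, Minimum cuts and related problems, \emph{Networks} 5 (1975), 357--370.

\bibitem{U} S. Ulam, On some mathematical problems connected with patterns of growth of figures, \emph{Proc. Sympos. Appl. Math.} 14 (1962), 215--224.

\end{thebibliography}

\end{document}
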